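\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\newcommand{\id}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\CN}{\mathcal N}
\newcommand{\CW}{\mathcal W}
\newcommand{\CD}{\mathcal D}
\newcommand{\CV}{\mathcal V}
\newcommand{\CU}{\mathcal U}
\newcommand{\se}{\mathsf e}
\newcommand{\sw}{\mathsf w}
\newcommand{\SM}{\mathsf M}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

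\begin{document}

\title[Two-term spectral asymptotics]{Two-term spectral asymptotics and sharp remainders for Weyl operators with discontinuous symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Weyl operator with symbol $\id_\Om\phi$, where $\Om\subset\R^2$ and $\phi\in C_0^\infty(\R^2)$ is real. For a sector $\Om$, Derkach and Sobolev found the leading term, of order $\la^{-1}\log\la^{-1}$, of the counting functions of the positive and negative eigenvalues. We find the second term and the best possible order of the remainder. If $\phi$ does not vanish at the vertex, the remainder is $O(\la^{-(m-1)/(2m)})$, where $m$ is the largest multiplicity of a real zero of the Fourier transforms of $\phi$ along the two sides. In the absence of multiple zeros it is bounded. If $\phi$ vanishes at the vertex, we obtain explicit terms of orders $\la^{-1}$ and $\la^{-2/3}$.

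A two-term formula is also proved for every polygon whose parallel sides, if there are any, satisfy a Diophantine condition. Without this condition the formula can fail.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The spectrum of a pseudodifferential operator whose symbol has a jump is sensitive to the geometry of the set where the jump occurs. We are concerned with the Weyl quantization on $L^2(\R)$,
\begin{align*}
(\op(a)u)(x)=\frac1{2\pi}\iint e^{i(x-y)\xi}\,a\Big(\frac{x+y}2,\xi\Big)u(y)\,dy\,d\xi,
\end{align*}
and with the operator $A=\op(\id_\Om\phi)$, where $\Om\subset\R^2$ and $\phi\in C_0^\infty(\R^2)$ is real-valued. This is a self-adjoint Hilbert--Schmidt operator. Its quadratic form is a weighted integral of the Wigner distribution over $\Om$, which explains its role in time-frequency analysis, see \cite{Fl,Le}. We write $\pm\la_k^{(\pm)}$ for its positive and negative eigenvalues, ordered by decreasing modulus, and put $n_\pm(\la;A)=\#\{k:\la_k^{(\pm)}>\la\}$.

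For piecewise smooth bounded domains and $\phi=1$ on $\Om$, Ramanathan and Topiwala \cite{RT} proved that $\la^{(\pm)}_k=O(k^{-3/4})$. Derkach and Sobolev \cite[Theorem 1.1]{DS} showed that for a sector with vertex at the origin
\begin{align}\label{eq:DS}
\lim_{k\to\infty}\frac{k}{\log k}\,\la_k^{(\pm)}=\frac{|\phi_0|}{4\pi^2},\qquad \phi_0:=\phi(0,0),
\end{align}
and that $\la_k^{(\pm)}=O(k^{-1})$ if $\phi_0=0$. They deduced the bound $O(k^{-1}\log k)$ for polygons. Their perturbation argument, for whose general form see also \cite{PT}, discards operators with singular values $O(k^{-1})$. It therefore cannot detect the second term of $n_\pm$.

Two-term formulas with a logarithmic leading term are known for \emph{elliptic} operators with equal orders in $x$ and $\xi$. They are due to Battisti and Coriasco \cite{BC}, and Coriasco and Doll \cite{CD} improved the remainder, which in dimension one is then logarithmic. For operators of negative order the leading term was studied by Dauge and Robert \cite{DR}. The relation of \cite{CD} to our problem is described in Remark \ref{rem:main}.

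\subsection{Main results}
Let $\Om$ be a sector with vertex at the origin and angle $\theta\in(0,2\pi)$, $\theta\ne\pi$. Choose vectors $e_1,e_2$ pointing along its sides, with $|\det(e_1,e_2)|=1$, and put
\begin{align*}
F_j(t)=\int_0^\infty e^{-its}\phi(se_j)\,ds,\qquad
J=\lim_{T\to\infty}\Big(\int_0^T\big(|F_1|+|F_2|\big)\,dt-2|\phi_0|\log T\Big).
\end{align*}
The limit exists because $F_j(t)=\phi_0/(it)+O(t^{-2})$, and it does not depend on the choice of $e_1,e_2$. If $\phi_0\ne0$, the entire functions $F_j$ have finitely many real zeros. Let $m$ be the largest multiplicity of a real zero of $F_1$ or of $F_2$, with $m=1$ if there are none.

\begin{thm}\label{thm:main}
Let $\Om$ be a sector and let $\phi_0\ne0$. Put
\begin{align*}
\CW(\la)=\frac1{4\pi^2\la}\Big(|\phi_0|\log\frac{|\phi_0|}{\pi e\la}+J\Big),\qquad
\varkappa=\frac{m-1}{2m}.
\end{align*}
Then
\begin{align}\label{eq:main}
n_\pm(\la;A)=\CW(\la)+O(\la^{-\varkappa}),\qquad\la\to0 .
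\end{align}
In particular, the remainder is $O(1)$ if $m=1$. For each $m\ge2$ there is a function $\phi$ with this value of $m$ such that $n_\pm(\la;A)-\CW(\la)\asymp\la^{-\varkappa}$.
\end{thm}

\begin{thm}\label{thm:zero}
Let $\Om$ be a sector and let $\phi_0=0$. Put $p=e_1\cdot\nabla\phi(0)$ and $q=e_2\cdot\nabla\phi(0)$. Then
\begin{align}\label{eq:zero}
n_\pm(\la;A)=\frac{J}{4\pi^2\la}-\frac{9\,\Gamma(2/3)^2}{8\pi^{5/3}\,\Gamma(1/3)}\,|pq|^{1/3}\la^{-2/3}+o(\la^{-2/3}).
\end{align}
\end{thm}

\begin{rem}\label{rem:main}
\begin{enumerate}
\item Since $n_\pm$ is integer-valued, the remainder in \eqref{eq:main} is optimal for $m=1$ as well.

\item Let $\mathsf L$ be the Lambert function, $\mathsf L(s)e^{\mathsf L(s)}=s$. Inverting \eqref{eq:main} we get
\begin{align*}
\la_k^{(\pm)}=\frac{|\phi_0|}{4\pi^2k}\,\mathsf L(\beta k)\big(1+O(k^{\varkappa-1})\big),\qquad \beta=4\pi e^{J/|\phi_0|-1}.
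\end{align*}
As $\mathsf L(\beta k)=\log k-\log\log k+\log\beta+o(1)$, the exact rate of convergence in \eqref{eq:DS} is $\log\log k/\log k$. If $\phi_0=0$, then $k\la_k^{(\pm)}\to J/(4\pi^2)$, which is positive unless $\phi=0$ on $\partial\Om$.

\item Unlike the leading term, the second term depends on the angle. If $J$ is computed with unit vectors $e_j$, one has to add $|\phi_0|\log|\sin\theta|$ to it.

\item\label{it:mono} If $\phi_0\ne0$ and $\phi(se_j)$ is monotone for $s\ge0$, as for the usual cut-off functions, then $F_j$ has no real zeros. Indeed, $F_j(0)\ne0$, and integration by parts gives $|itF_j(t)-\phi_0|<|\phi_0|$ for $t\ne0$.

\item The operator $A^2$ is elliptic of order $(-2,-2)$ in the sense of \cite{CD} precisely when $\phi_0\ne0$ and $F_1F_2$ has no real zeros. In that case \cite{CD} yields two terms for the sum $n_++n_-$, with remainder $O(\log\la^{-1})$. Theorem \ref{thm:main} removes this logarithm, separates the two signs, and does not need ellipticity.
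\end{enumerate}
\end{rem}

It is natural to ask whether a second term exists for every polygon. The answer depends on arithmetic. Let $\Om$ be a bounded polygon with a simple boundary, oriented counterclockwise. For $\tau=(x,\xi)$ and $z=(y,\eta)$ put $\sigma(\tau,z)=x\eta-\xi y$ and $\se_z(\tau)=e^{2i\sigma(\tau,z)}$. With each direction $d$ of a side (a unit vector, up to sign) we associate the function
\begin{align*}
H_d=\sum\big(\phi(v)\se_v-\phi(v')\se_{v'}\big),
\end{align*}
where the sum runs over the oriented sides $[v,v']$ parallel to $d$. Let $u_\tau(y)=\pi^{-1/4}e^{i\xi y-(y-x)^2/2}$ be the coherent states. For a finite linear combination $h$ of the $\se_v$, let $\SM(h)$ be the mean value of the almost periodic function $\tau\mapsto(|\op(h)^*|u_\tau,u_\tau)$. If the points $v$ are collinear, this is just the mean value of $|h|$.

We call a set $\{v_0,\dots,v_r\}\subset\R^2$ \emph{Diophantine} if for some $N$ all non-zero vectors $\gamma=\sum_j n_j(v_j-v_0)$, $n\in\Z^r$, satisfy $|\gamma|\gtrsim|n|^{-N}$.

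\begin{thm}\label{thm:poly}
\begin{enumerate}
\item Suppose that for each $d$ the endpoints of the sides parallel to $d$ form a Diophantine set. Then there is a number $a_1$, the same for both signs, such that
\begin{align}\label{eq:poly}
n_\pm(\la;A)=\frac{a_0}{\la}\log\frac1\la+\frac{a_1}{\la}+o\Big(\frac1\la\Big),\qquad a_0=\frac1{8\pi^2}\sum_d\SM(H_d).
\end{align}
\item For every sequence $\eps_k\downarrow0$ there is a hexagon $\Om$ such that, with $\phi=1$ on $\Om$, the relation $k\la_k^{(+)}/\log k=a+O(\eps_k)$ holds for no number $a$. In particular, for some hexagons no formula of the form \eqref{eq:poly} is valid.
\end{enumerate}
\end{thm}

The hypothesis of the first part holds for all polygons without parallel sides, for parallelograms, and for polygons with algebraic vertices. For a convex polygon it says that no ratio of the lengths of two parallel sides is a Liouville number. We obtain $a_1$ as a limit and do not give it in closed form.

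\subsection{The method}
Our starting point is the dual symbol introduced in \cite{DS}. For a sector it is smooth but need not be elliptic. We remove the points where ellipticity fails by a cut-and-paste argument. It uses a rotation of a direct sum, a device borrowed from relative index theory, see e.g. \cite{Bu}. The pieces that are cut out reduce to $2\times2$ Schr\"odinger operators with a matrix magnetic potential, which we study by the Pr\"ufer transformation, in its scalar form and in the matrix form of \cite[Ch.~10]{At}. The remaining elliptic operator is brought to a one-parameter model by changes of variable in $x$ and in $\xi$.

For polygons we write the counting function as an integral over coherent states, in the manner of \cite{Be}, and compare the integrand with that of a quasi-periodic operator.

\subsection{Plan of the paper}
Sect.~\ref{s:prelim} describes the dual symbol and reduces $n_\pm$ to a single counting function. Sect.~\ref{s:ode} deals with operators on an interval, and Sect.~\ref{s:ell} with the elliptic case. The three theorems are proved in Sects.~\ref{s:main}, \ref{s:zero} and \ref{s:poly}.

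\subsection{Notational conventions}
We write $D=-i\,d/dx$, $X=\lu x\ru=(1+x^2)^{1/2}$, $\Lambda=\lu D\ru$, and $(Uu)(x)=u(-x)$. For a number, function or operator $B$ we put
\begin{align*}
\wh B=\begin{pmatrix}0&B\\B^*&0\end{pmatrix};
\end{align*}
the hat never denotes the Fourier transform. The \emph{index} of a Hermitian form is the largest dimension of a subspace on which it is negative. The compression of an operator $T$ to functions supported in an interval $I$ is $T_I$. The parameter $\la$ is always small, and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on it.

\section{Pseudodifferential operators: preliminaries}\label{s:prelim}

\subsection{Symbol classes}
Let $S^{r,s}$ be the class of scalar or matrix symbols with $|\partial_x^j\partial_\xi^ka|\lesssim\lu x\ru^{r-j}\lu\xi\ru^{s-k}$ for all $j,k$. Let $S^r$ be its analogue in one variable, and let $\Psi^{r,s}=\op(S^{r,s})$. We use the standard calculus for these classes, and for symbols all of whose derivatives are bounded by one temperate weight, see \cite[Sects.~18.5, 18.6]{Ho} and \cite[Chs.~1, 3]{NR}. In particular, $|(Eu,u)|\lesssim\|\Lambda^{s/2}X^{r/2}u\|^2$ for $E\in\Psi^{r,s}$. We write
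\begin{align*}
\CN=S^{-3,-2}+S^{-2,-3},
\end{align*}
and use the same letter for the corresponding operators.

\subsection{The dual symbol}
By \cite[Theorem 2.2]{DS}, for any $\Om$,
\begin{align}\label{eq:dual}
A=BU,\qquad B=\op(b),\qquad b(\tau)=\frac1\pi\int_\Om\se_z(\tau)\phi(z)\,dz .
\end{align}
Until the end of Sect.~\ref{s:zero}, $\Om$ is a sector. If $\theta>\pi$, we write $\id_\Om\phi=\phi-\id_{\R^2\setminus\Om}\phi$ and change the sign of $\phi$. By metaplectic covariance we may then assume that $e_1,e_2$ is the standard basis, and that the symbol of $A$ is $\id_{(0,\infty)^2}\phi$ plus a real function from $C_0^\infty$. The latter adds a Schwartz function to $b$ and affects none of the statements below. If $\phi_0\ne0$, we multiply $A$ by a real constant so that $\phi_0=4\pi$. Put
\begin{gather*}
f(\xi)=\frac{i}{2\pi}F_1(2\xi),\qquad g(x)=\frac1{2\pi i}F_2(-2x),\\
g_1(x)=-\frac1{4\pi}\int_0^\infty e^{2ix\eta}\partial_y\phi(0,\eta)\,d\eta .
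\end{gather*}
Since $\phi$ is real, $|f|$ and $|g|$ are even.

\begin{lem}\label{lem:symb}
We have $b\in S^{-1,-1}$ and, with some $f_1\in S^{-1}$,
\begin{align}\label{eq:arms}
\begin{split}
b&=g(x)\xi^{-1}+g_1(x)\xi^{-2}\mod S^{-1,-3},\qquad|\xi|\ge1,\\
b&=f(\xi)x^{-1}+f_1(\xi)x^{-2}\mod S^{-3,-1},\qquad|x|\ge1.
\end{split}
\end{align}
If $\phi_0=4\pi$, then for large $|t|$ each of $f(t),g(t)$ has the form
\begin{align}\label{eq:tail}
t^{-1}+ict^{-2}\mod S^{-3},\qquad c\in\R,
\end{align}
and
\begin{align}\label{eq:corner}
b=g(x)f(\xi)+\gamma\lu x\ru^{-2}\lu\xi\ru^{-2}\mod\CN,\qquad\gamma\in\R .
\end{align}
If $\phi_0=0$, then $f,g\in S^{-2}$, and for $|x|,|\xi|\ge1$
\begin{align}\label{eq:b3}
b-b_3\in S^{-1,-3}+S^{-2,-2}+S^{-3,-1},\qquad b_3=\frac{px-q\xi}{8\pi i\,x^2\xi^2}.
\end{align}
\end{lem}

\begin{proof}
Write $b[\phi]$ for the dual symbol of $\id_{(0,\infty)^2}\phi$. It belongs to $S^{-1,-1}$ by \cite[Theorem 2.4]{DS}. Differentiating, we see that $b[y^j\eta^k\psi]\in S^{-1-k,-1-j}$ for $\psi\in C_0^\infty$. Integration by parts in one variable gives \eqref{eq:arms} and the statements about $f$ and $g$.

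If $\phi_0=4\pi$, then $\phi=\phi(y,0)\phi(0,\eta)/\phi_0+y\eta\psi$ with a real $\psi\in C_0^\infty$, and the first summand contributes $gf$. Now apply Taylor's formula at the origin to $\psi$, or to $\phi$ if $\phi_0=0$. For a cut-off $\chi$ equal to $1$ near $0$ we have $\int_0^\infty e^{-ity}y^j\chi(y)\,dy=j!\,(it)^{-j-1}$ up to a rapidly decreasing symbol. This yields \eqref{eq:corner} with $\gamma=\psi(0)/(16\pi)$, and \eqref{eq:b3}.
\end{proof}

\subsection{Spectral symmetry}\label{ss:sym}
Fix $L>0$, put $\Xi=\{t:L\le|t|\le L+1\}$, and fix a real even $\psi\in C_0^\infty(\R)$ equal to $1$ near $\Xi$. Errors will be measured by the positive operator
\begin{align*}
K=\Lambda^{-1}\psi(x)^2\Lambda^{-1}+X^{-1}\psi(D)^2X^{-1}+X^{-3/2}\Lambda^{-3}X^{-3/2}\in\CN,
\end{align*}
which commutes with $U$. Suppose that $E\in\Psi^{0,-2}$ has a symbol supported in $\{x\in\Xi\}$, up to a Schwartz function. Then $\Lambda E\Lambda$ is bounded, and it differs from $\psi\Lambda E\Lambda\psi$ by an operator with a Schwartz symbol. Hence
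\begin{align}\label{eq:K}
|(Eu,v)|^2\lesssim(Ku,u)(Kv,v).
\end{align}
The same is true with the roles of $x$ and $\xi$ interchanged.

\begin{lem}\label{lem:sym}
There is a constant $C$ such that for $0<\la\le1$
\begin{align*}
n_+(\la;A)+n_-(\la;A)=n_+(\la;\wh B),\qquad 2n_\pm(\la;A)\ge n_+(\la;\wh B-CK).
\end{align*}
\end{lem}

\begin{proof}
Conjugation by $\operatorname{diag}(1,U)$ turns $\wh B+cK$ into $\wh A+cK$, which is unitarily equivalent to $(A+cK)\oplus(-A+cK)$. With $c=0$ we get the first claim.

Take smooth real functions $\vartheta,\zeta$ such that $\vartheta(x)=0$ for $x\le L$, $\vartheta(x)=\pi$ for $x\ge L+1$, $\zeta(\xi)=1$ for $\xi\ge1$, and $\zeta(\xi)+\zeta(-\xi)=1$. Put
\begin{align*}
V=e^{i\vartheta(x)}\zeta(D)-e^{i\vartheta(-x)}\zeta(-D).
\end{align*}
Then $UV=-VU$, and $V^*V-1$ has a Schwartz symbol. The $\xi$-derivative of the left symbol of $V$ has compact support, and its $x$-derivative is supported in $\{x\in\Xi\}$. Therefore
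\begin{align*}
E=B-V^*BV=(1-V^*V)B-V^*[B,V]
\end{align*}
satisfies \eqref{eq:K}. Since $V^*AV+A=EU$, we obtain $V^*(\pm A-\la)V\ge\mp A-CK-\la$. Thus $n_\pm(\la;A)\ge n_+(\la;\mp A-CK)$. It remains to add the obvious bound $n_\pm(\la;A)\ge n_+(\la;\pm A-CK)$.
\end{proof}

\section{Operators on an interval}\label{s:ode}

\subsection{A general estimate}
Let $I$ be a bounded interval, let $V$ be real and continuous on $\bar I$, and let $N$ be the index of $\int(|u'|^2-V|u|^2)$ on $H_0^1(I)$. For every positive $k\in C^1(\bar I)$,
\begin{align}\label{eq:prufer}
\Big|N-\frac1\pi\int_Ik\Big|\le1+\int_I\frac{|V-k^2|+|k'|}{k}.
\end{align}
This follows from Sturm's oscillation theorem, since for a solution of $u''+Vu=0$ the angle defined by $\tan\vartheta=ku/u'$ satisfies
\begin{align*}
\vartheta'=k+k^{-1}(V-k^2)\sin^2\vartheta+k^{-1}k'\sin\vartheta\cos\vartheta .
\end{align*}

In this section $g$ is any smooth complex function. For a continuous Hermitian matrix function $W$ consider the form
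\begin{align}\label{eq:form}
\la\|Du\|^2-\re(\wh gu,Du)-(Wu,u),\qquad u\in H_0^1(I;\C^2).
\end{align}
Denote by $\CD(I,W)$ its index minus $(\pi\la)^{-1}\int_I|g|$. If $I$ is cut into two intervals, $\CD$ is additive up to an error of at most $2$. Since $\wh g^{\,2}=|g|^2$, the form \eqref{eq:form} divided by $\la$ equals
\begin{align}\label{eq:square}
\Big\|\Big(D-\frac{\wh g}{2\la}\Big)u\Big\|^2-\Big(\Big(\frac{|g|^2}{4\la^2}+\frac W\la\Big)u,u\Big).
\end{align}

\begin{lem}\label{lem:ode}
If $-\omega^2\le W\le\omega^2$ with a positive $\omega\in C^1(\bar I)$, then, with an absolute constant,
\begin{align*}
|\CD(I,W)|\lesssim1+\int_I\frac{\omega^2+|g'|+\sqrt\la\,|\omega'|}{|g|+\sqrt\la\,\omega}\,dx .
\end{align*}
\end{lem}

\begin{proof}
By monotonicity we may take $W=\pm\omega^2$. The potential in \eqref{eq:square} is then scalar. Substitute $u=Gv$, where $G$ is a unitary matrix solution of $DG=(2\la)^{-1}\wh gG$. We obtain two copies of the scalar form with $V=V_\pm=|g|^2/(4\la^2)\pm\omega^2/\la$. Now use \eqref{eq:prufer} with $k=V_+^{1/2}$, noting that $\la k\asymp|g|+\sqrt\la\,\omega$, that $\la|k'|\le|g'|+\sqrt\la\,|\omega'|$, and that $0\le k-|g|/(2\la)\le\omega^2/(\la k)$.
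\end{proof}

\subsection{A simple zero}
Near a simple zero of $g$, Lemma \ref{lem:ode} gives only $O(\log\la^{-1})$. The logarithm is absent if $W$ is traceless there.

\begin{lem}\label{lem:simple}
Let $g(0)=0$, $g'(0)\ne0$, $W(x)=W(0)+O(|x|^{1/2})$ and $\tr W(0)=0$. Then $\CD((-\delta,\delta),W)=O(1)$ for small fixed $\delta>0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:ode} and reflection, it suffices to consider $I=(M\sqrt\la,\delta)$ with a large fixed $M$. On $[0,\delta]$ a smooth unitary matrix brings $\wh g$ to $|g|\Sigma$, where $\Sigma=\operatorname{diag}(1,-1)$. We keep the notation $W$ for the transformed potential. The Euler equation of \eqref{eq:square} becomes
\begin{align*}
\nabla^2u+(k^2+2kw)u=0,\qquad\nabla=\partial_x-i(k\Sigma+G),\quad k=\frac{|g|}{2\la},\quad w=\frac W{|g|},
\end{align*}
where $G$ is Hermitian, bounded and independent of $\la$. Put $P=k'/(2k)+iw$. Both $w$ and $P$ equal $x^{-1}$ times a constant matrix, up to $O(x^{-1/2})$, and $\tr w=O(x^{-1/2})$. After a constant diagonal unitary conjugation we may assume that $P_{21}=\beta/x+O(x^{-1/2})$ with $\beta\ge0$.

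The vectors $z_\pm=k^{1/2}u\mp ik^{-1/2}\nabla u$ satisfy
\begin{align*}
\nabla z_+=i(k+w)z_++Pz_-,\qquad\nabla z_-=-i(k+w)z_-+P^*z_+ .
\end{align*}
Thus a relation $z_+=Sz_-$ is propagated by the equation
\begin{align}\label{eq:ric}
S'=2ikS+i[k\Sigma+G,S]+i(wS+Sw)+P-SP^*S,
\end{align}
which preserves unitarity. For a unitary solution, $\Theta=\arg\det S$ satisfies
\begin{align}\label{eq:theta}
\Theta'=4k+2\tr w-2\im\tr(P^*S).
\end{align}

We claim that the index equals $(2\pi)^{-1}\int_I\Theta'+O(1)$ for any unitary solution. First take the initial value $S=-1$, which corresponds to $u=0$. By the Morse index theorem, the index is $\sum_{x\in I}\dim\ker(S(x)+1)$. If $Sv=-v$, then \eqref{eq:ric} gives $(S^*S'v,v)=2ik|v|^2$. So the eigenvalues of $S$ always pass through $-1$ counterclockwise, and the claim follows for this solution. The difference of two solutions satisfies a linear equation $Z'=M_1Z+ZM_2$, and so has constant rank. Hence each eigenvalue of $S_2^*S_1$ either stays at $1$ or avoids it, and $\Theta_1-\Theta_2$ varies by at most $4\pi$. This proves the claim.

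Put $z=S_{21}$, and choose a unitary solution with $z=1$ at the left end of $I$. By \eqref{eq:ric},
\begin{align*}
S_{jl}'=i\nu_{jl}kS_{jl}+O(x^{-1}),\qquad\nu_{11}=\nu_{22}=2,\quad\nu_{12}=4,\quad\nu_{21}=0 .
\end{align*}
Call a monomial $\mathsf m$ of degree one or two in the entries of $S$ \emph{oscillating} if it is not a power of $z$. Then $\mathsf m'=i\nu k\mathsf m+O(x^{-1})$ with $\nu\ge2$. Since $k\asymp x/\la$, integration by parts gives
\begin{align}\label{eq:osc}
\int_{I'}\frac{\chi\,\mathsf m}{x}\,dx=O(M^{-2})
\end{align}
for every interval $I'\subset I$ and every function $\chi$ with $|\chi|+x|\chi'|\lesssim1$. Modulo $O(x^{-1/2})$ and constant multiples of $\mathsf m/x$ with oscillating $\mathsf m$, equations \eqref{eq:ric} and \eqref{eq:theta} read
\begin{align*}
z'\equiv\frac\beta x(1-z^2),\qquad\Theta'\equiv4k-\frac{2\beta}x\im z .
\end{align*}
As $|z|\le1$, we have $\re(1-z^2)\ge0$. Therefore $\re z\ge1-O(M^{-2}+\delta^{1/2})\ge0$ on $I$. We may now divide the first equation by $1+z$ and use \eqref{eq:osc} with $\chi=(1+z)^{-1}$. The imaginary part gives
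\begin{align*}
\int_I\frac\beta x\im z\,dx=-\int_I\big(\arg(1+z)\big)'dx+O(1)=O(1).
\end{align*}
Hence the index is $2\pi^{-1}\int_Ik+O(1)$, as required.
\end{proof}

\subsection{Compressions of pseudodifferential operators}
Let $T=\op(t)\in\Psi^{-1,-1}$ be a self-adjoint $2\times2$ matrix operator. The space $DH_0^1(I;\C^2)$ has codimension $2$ in $L^2(I;\C^2)$. So, up to an error of at most $2$, the number $n_+(\la;T_I)$ is the index of
\begin{align}\label{eq:DTD}
\la\|Du\|^2-(DTDu,u),\qquad DTD=\op\big(\xi^2t+\tfrac14\partial_x^2t\big),
\end{align}
on $H_0^1(I;\C^2)$.

\begin{prop}\label{prop:int}
Let $t=\wh g(x)\xi^{-1}+W(x)\xi^{-2}$ modulo $S^{0,-3}$ for $|\xi|\ge1$. Suppose that the zeros of $g$ in $\bar I$ lie in $I$ and have multiplicity at most $m$, and that $\tr W$ vanishes at them. Then
\begin{align*}
n_+(\la;T_I)=\frac1{\pi\la}\int_I|g|\,dx+O(\la^{-\varkappa}),\qquad\varkappa=\frac{m-1}{2m}.
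\end{align*}
\end{prop}

\begin{proof}
The forms \eqref{eq:DTD} and \eqref{eq:form} differ by $O(\|\Lambda^{-1/2}u\|^2)$. Let $\varrho(x)$ be the smaller of $1$ and the distance from $x$ to the zeros of $g$ in $I$. The dual of the embedding $H^{1/2}\subset L^6$ and H\"older's inequality give
\begin{align*}
\|\Lambda^{-1/2}u\|^2\lesssim\|u\|_{L^{6/5}}^2\lesssim\int_I\varrho^{1/2}|u|^2dx,
\end{align*}
since $\varrho^{-3/4}$ is integrable. Consequently, with $W_\pm=W\pm C\varrho^{1/2}$,
\begin{align}\label{eq:sand}
\CD(I,W_-)\le n_+(\la;T_I)-\frac1{\pi\la}\int_I|g|\,dx\le\CD(I,W_+)+2 .
\end{align}
If $m\ge2$, use Lemma \ref{lem:ode} with a constant $\omega$ and the bound $\int_I(|g|+\sqrt\la)^{-1}dx\lesssim\la^{-\varkappa}$. If $m=1$, use Lemma \ref{lem:simple} near the zeros and Lemma \ref{lem:ode} elsewhere.
\end{proof}

\section{The elliptic case}\label{s:ell}

For functions satisfying \eqref{eq:tail} put
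\begin{align*}
j[g]=\lim_{T\to\infty}\Big(\int_0^T|g|\,dx-\log T\Big),\qquad
\CW_{f,g}(\la)=\frac1{\pi\la}\Big(\log\frac1\la+j[f]+j[g]-1\Big).
\end{align*}

\begin{prop}\label{prop:ell}
Let $f,g$ be smooth functions without real zeros which satisfy \eqref{eq:tail} and have even moduli. Let $B=\op(b)$ with $b$ of the form \eqref{eq:corner}, and let $T=\wh B+E$ with $E=E^*\in\CN$. Then $n_+(\la;T)=2\CW_{f,g}(\la)+O(1)$.
\end{prop}

\begin{proof}
\emph{Step 1: normal form.} Multiplying $B$ by unitary operators on the left and on the right amounts to a unitary conjugation of $\wh B$. All the operators used below preserve the class $\CN$, and we calculate modulo this class.

The symbol of $X^{-i\gamma}BX^{i\gamma}$ is $b+\gamma xX^{-2}\partial_\xi b$ modulo $S^{-3,-3}$, and this equals $gf$ modulo $\CN$. Next multiply by $(|g|/g)(x)$ on the left and by $(|f|/f)(D)$ on the right. The derivatives of these two functions belong to $S^{-2}$, so the new symbol is $|g(x)||f(\xi)|$ modulo $\CN$.

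Put $\alpha=2e^{-j[g]}$ and $y(x)=\alpha\sinh\int_0^x|g|$. By \eqref{eq:tail}, $|g|-X^{-1}\in S^{-3}$. Hence $y$ is a diffeomorphism of $\R$ with
\begin{align*}
y-x\in S^{-1},\qquad y'(y^2+\alpha^2)^{-1/2}=|g| .
\end{align*}
Conjugation by the unitary operator $(Yu)(x)=y'(x)^{1/2}u(y(x))$ preserves the classes $\Psi^{r,s}$, see \cite{Sch}. For $a\in S^{r,s}$ the Weyl symbol of $Y\op(a)Y^*$ is $a(y(x),\xi/y'(x))$ modulo $S^{r-2,s-2}$. There is no first-order correction, because linearizing the phase $(y(x)-y(x'))\eta$ produces an amplitude which is symmetric in $x,x'$. Take $a(y,\eta)=(y^2+\alpha^2)^{-1/2}|f(\eta)|$. Since $(\xi|f|)'\in S^{-3}$ and $y'-1\in S^{-2}$,
\begin{align*}
a(y,\xi/y')-|g(x)||f(\xi)|=|g(x)|\int_1^{1/y'}\frac{d}{ds}\big(s|f(s\xi)|\big)\,ds\in S^{-3,-3}.
\end{align*}
So we may replace $|g|$ by $(x^2+\alpha^2)^{-1/2}$. The same argument on the Fourier side, followed by a dilation, reduces $B$ modulo $\CN$ to
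\begin{align*}
P_0=\op\big((x^2+1)^{-1/2}(\xi^2+\mu^2)^{-1/2}\big),\qquad\mu=4e^{-j[f]-j[g]}.
\end{align*}

\emph{Step 2: reduction to a differential operator.} A self-adjoint matrix operator from $\CN$ is bounded above and below by multiples of the scalar operator
\begin{align*}
K'=X^{-3/2}\Lambda^{-2}X^{-3/2}+X^{-1}\Lambda^{-3}X^{-1}\in\CN .
\end{align*}
It is therefore enough to consider $(P_0+cK')\oplus(-P_0+cK')$, $c\in\R$. For $P=P_0+cK'$, the operator $\Lambda^{1/2}X^{1/2}PX^{1/2}\Lambda^{1/2}$ is a compact perturbation of the positive definite operator $\Lambda(D^2+\mu^2)^{-1/2}$. Thus, for every $c$, the non-positive spectral subspace of $P$ is finite-dimensional. In particular, the second summand contributes $O(1)$.

By ellipticity, this subspace consists of Schwartz functions. After a finite rank change with a Schwartz kernel we may assume that $P>0$, and then $P^{-1}\in\Psi^{1,1}$. The composition formula gives
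\begin{align*}
P^{-2}=X(D^2+\mu^2+E_1)X,\qquad E_1\in\Psi^{-2,1}+\Psi^{-1,0}.
\end{align*}
So $n_+(\la;P)$ is the index of $D^2+\mu^2+E_1-\la^{-2}X^{-2}$ on $C_0^\infty(\R)$. Here
\begin{align*}
|(E_1u,u)|&\lesssim\|X^{-1/2}u'\|\,\|X^{-3/2}u\|+\|X^{-1/2}u\|^2\\
&\le\la\|X^{-1/2}u'\|^2+\la^{-1}\|X^{-3/2}u\|^2+\|X^{-1/2}u\|^2 .
\end{align*}
Substitute $x=\sinh t$, $X=\cosh t$, $u=X^{1/2}v$. Our form then lies between two forms $\int(a|v'|^2-V|v|^2)\,dt$ with
\begin{align*}
a=1+c\la X^{-1},\qquad V=\la^{-2}-\mu^2X^2-c(X+\la^{-1}X^{-1}),\qquad c=\pm C.
\end{align*}

\emph{Step 3: the Liouville--Green approximation.} Up to $O(1)$, the index of such a form is twice its index on $t>0$. There $V$ has a single zero $t_*$, with $\cosh t_*=(\mu\la)^{-1}+O(1)$. For $0\le t<t_*$ and $s=\min(1,t_*-t)$ we have
\begin{align*}
V\asymp\la^{-2}s,\qquad|V'|+|V''|\lesssim\la^{-2}.
\end{align*}
The half-line $t>t_*$ contributes nothing to the index. The interval $(t_*-\la^{2/3},t_*)$, on which $V\lesssim\la^{-4/3}$, contributes $O(1)$.

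On $I=(0,t_*-\la^{2/3})$ put $v=\rho w$, $\rho=(aV)^{-1/4}$, and use the variable $r=\int(V/a)^{1/2}dt$. The form becomes $\int(|w_r|^2-(1+V_1)|w|^2)\,dr$, where
\begin{align*}
\int|V_1|\,dr=\int_I\rho\,|(a\rho')'|\,dt\lesssim\la\int_Is^{-5/2}dt\lesssim1 .
\end{align*}
By \eqref{eq:prufer} with $k=1$, its index is $\pi^{-1}\int_I(V/a)^{1/2}dt+O(1)$.

Let $V_0=(\la^{-2}-\mu^2e^{2t}/4)_+$. On $I$ we have $V/a-V_0=O(X+\la^{-1}X^{-1})$, whence
\begin{align*}
\int_I\big|(V/a)^{1/2}-V_0^{1/2}\big|\,dt\lesssim\int_I(\la X+X^{-1})s^{-1/2}dt\lesssim1 .
\end{align*}
The support of $V_0$ ends at $t_*+O(\la)$, so the integral of $V_0^{1/2}$ to the right of $I$ is also $O(1)$. Finally,
\begin{align*}
\frac1\pi\int_0^\infty V_0^{1/2}dt=\frac1{\pi\la}\int_{\mu\la/2}^1\frac{\sqrt{1-z^2}}z\,dz=\frac1{\pi\la}\Big(\log\frac4{\mu\la}-1\Big)+O(\la),
\end{align*}
which is $\CW_{f,g}(\la)+O(\la)$.
\end{proof}

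\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\subsection{Removing the zeros}
Recall that $\phi_0=4\pi$. For the functions of Lemma \ref{lem:symb} we have $j[f]+j[g]=\log4+J/(4\pi)$, so that $\CW_{f,g}=\CW$. In Sect.~\ref{ss:sym} choose $L$ so that all real zeros of $f$ and $g$ lie in $(-L,L)$, and choose $\psi$ vanishing at these zeros. By Lemma \ref{lem:sym}, formula \eqref{eq:main} will follow from
\begin{align}\label{eq:goal}
n_+(\la;\wh B+cK)=2\CW_{f,g}(\la)+O(\la^{-\varkappa})\qquad\text{for every }c\in\R.
\end{align}

Take smooth complex functions $\tilde f,\tilde g$ without real zeros, with even moduli, which coincide with $f,g$ outside a compact subset of $(-L,L)$. Let $\chi\in C_0^\infty(-L,L)$ equal $1$ near this subset, and put
\begin{align*}
B_1=B+(\tilde g-g)(x)f(D)\chi(x),\qquad B_2=B_1+\chi(D)\tilde g(x)(\tilde f-f)(D).
\end{align*}
The symbols of $B_1$ and $B_2$ satisfy \eqref{eq:arms} and \eqref{eq:corner} with the pairs $(f,\tilde g)$ and $(\tilde f,\tilde g)$ respectively, and with new $f_1,g_1$. By Proposition \ref{prop:ell}, the analogue of \eqref{eq:goal} for $B_2$ holds with remainder $O(1)$.

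To compare $B$ with $B_1$, let $T^c=\wh B+cK$, $T_1^c=\wh B_1+cK$ and $I=(-L-1,L+1)$. On the sum of two copies of $\mathcal H=L^2(\R;\C^2)$ define the unitary operator
\begin{align*}
\CU=\begin{pmatrix}\cos\vartheta(x)&-\sin\vartheta(x)\\ \sin\vartheta(x)&\cos\vartheta(x)\end{pmatrix},
\end{align*}
where $\vartheta$ is smooth, $\vartheta=\pi/2$ on $[-L,L]$ and $\vartheta=0$ outside $I$. The kernel of $T_1^c-T^c$ is supported in $(-L,L)^2$, and therefore
\begin{align*}
\CU^*(T^c\oplus T_1^c)\,\CU=T_1^c\oplus T^c+\CU^*[T^c\oplus T^c,\CU].
\end{align*}
The last term satisfies \eqref{eq:K}. Compress this identity to the subspace $\mathcal H\oplus L^2(I;\C^2)$, which reduces $\CU$. For some $c'<c$ we obtain
\begin{align}\label{eq:surg}
n_+(\la;T^c)+n_+(\la;(T_1^c)_I)\ge n_+(\la;T_1^{c'})+n_+(\la;(T^{c'})_I),
\end{align}
and for some $c'>c$ we obtain the opposite inequality.

Proposition \ref{prop:int} applies to both compressions, because the trace of the coefficient of $\xi^{-2}$ is a multiple of $\psi(x)^2$. Moreover,
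\begin{align*}
\frac1{\pi\la}\int_I(|g|-|\tilde g|)\,dx=2\CW_{f,g}(\la)-2\CW_{f,\tilde g}(\la).
\end{align*}
So \eqref{eq:goal} follows from its analogue for $B_1$. After conjugation by the Fourier transform, the same argument derives the latter from its analogue for $B_2$. This proves \eqref{eq:main}.

\subsection{Sharpness}
Let $m\ge2$. Take a real $h_0\in C_0^\infty(\R)$ which equals $1$ near $0$ and is non-increasing on $[0,\infty)$. By Remark \ref{rem:main}\eqref{it:mono}, $F(t)=\int_0^\infty e^{-its}h_0(s)\,ds$ has no real zeros. Let $h$ be the $(2m+1)$-fold convolution of $\id_{(0,\infty)}h_0$. For small $\eta>0$ we have $h(\eta)=\eta^{2m}/(2m)!$. So the restriction of $(1+\partial_\eta^2)^mh$ to $\eta>0$ extends to a real $h_1\in C_0^\infty(\R)$ with $h_1(0)=1$. Put
\begin{align*}
\phi(y,\eta)=4\pi h_0(y)\big(h_1(\eta)+yh_2(\eta)\big),\qquad h_2\in C_0^\infty(0,\infty).
\end{align*}
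Then $F_1=4\pi F$ and $F_2=4\pi(1-t^2)^mF^{2m+1}$. Thus $f$ has no real zeros, and $g$ vanishes only at $x_0=\pm1/2$, where $g(x)\sim\alpha(x-x_0)^m$ with $\alpha=\alpha(x_0)\ne0$. Choose a real $h_2$ so that $g_1(1/2)=i\alpha(1/2)$. Since $g(-x)=-\overline{g(x)}$ and $g_1(-x)=\overline{g_1(x)}$, we have $g_1(x_0)=\pm i\alpha$ at both zeros.

Now Proposition \ref{prop:ell} applies directly to $B_1$. By Lemma \ref{lem:sym}, \eqref{eq:surg} and \eqref{eq:sand},
\begin{align*}
2n_\pm(\la;A)-2\CW(\la)\ge\CD(I,W)-O(1)
\end{align*}
with a continuous $W$ such that $W(x_0)=\wh g_1(x_0)$.

Fix $M\ge1$. On the interval $|x-x_0|<M\la^{1/(2m)}$ substitute $x=x_0+\la^{1/(2m)}s$. Then \eqref{eq:form} becomes a semiclassical form with Planck constant $\la^\varkappa$. Its coefficients converge uniformly to those of the symbol $\eta^2-\wh a$, where $a=\alpha(s^m\eta\pm i)$. This matrix has a negative eigenvalue exactly when $\eta^4<|\alpha|^2(s^{2m}\eta^2+1)$, that is, when $|\eta|<\eta_*(s)$ for some $\eta_*(s)>|\alpha s^m|$. By Weyl's law, obtained as usual by freezing the coefficients on short intervals, our interval contributes
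\begin{align*}
\frac{\la^{-\varkappa}}\pi\Big(\int_{-M}^M\big(\eta_*(s)-|\alpha s^m|\big)\,ds+o(1)\Big)
\end{align*}
to $\CD(I,W)$. The integral is positive and increases with $M$. By Lemma \ref{lem:ode}, the part of $I$ outside the two such intervals contributes $O(M^{1-m}\la^{-\varkappa}+1)$. For large $M$ we get $\CD(I,W)\gtrsim\la^{-\varkappa}$, which completes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:zero}}\label{s:zero}

Put $K_0=X^{-1}\Lambda^{-2}X^{-1}$ and, in this section, $T^c=\wh B+cK_0$. Since $K\le CK_0$, by Lemma \ref{lem:sym} it suffices to show that $n_+(\la;T^c)$ equals twice the right-hand side of \eqref{eq:zero} for every $c$. We write
\begin{align*}
R=\la^{-1/3},\qquad p_1=\frac{|p|}{8\pi},\qquad q_1=\frac{|q|}{8\pi},
\end{align*}
so that $|f(t)|=p_1t^{-2}+O(|t|^{-3})$ and $|g(t)|=q_1t^{-2}+O(|t|^{-3})$. We first let $\la\to0$ with a small $\eps>0$ fixed. We use the following consequence of the composition formula. If an operator from a bounded subset of $\Psi^{0,0}$ is placed between two fixed bounded functions of $x/R$ (or of $D/R$) whose supports are a positive distance apart, one of them being compact, then the product has norm $O(R^{-\infty})$.

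\subsection{Three pieces of the phase space}
Let $P_\eps$ and $Q_\eps$ be the projections onto $|x|<\eps R$ and $|D|<\eps R$. By \eqref{eq:arms}, $D\wh BD-\op(\wh g\xi)\in\Psi^{-1,0}$, and clearly $DK_0D\in\Psi^{-2,0}$. So the form \eqref{eq:DTD} for $T^c$ lies between the forms \eqref{eq:form} with $W=\pm\omega^2$, where $\omega=C_0X^{-1/2}+C_1X^{-1}$ and $C_0$ is independent of $c$. On $(-\eps R,\eps R)$ Lemma \ref{lem:ode} gives the error $O(\eps^{1/2}R^2)+o(R^2)$. The same holds on the Fourier side. Since $\int_\R(|f|+|g|)=J/(2\pi)$, we get
\begin{multline}\label{eq:strips}
n_+(\la;P_\eps T^cP_\eps)+n_+(\la;Q_\eps T^cQ_\eps)\\
=\frac J{2\pi^2\la}-\frac{R^2}{2\pi}\Big(\frac{4(p_1+q_1)}\eps+O(\eps^{1/2})+o(1)\Big),
\end{multline}
where the constant in $O(\eps^{1/2})$ does not depend on $c$.

Let $0\le\zeta\le1$ be smooth, with $\zeta(t)=0$ for $|t|\le\eps_1$ and $\zeta(t)=1$ for $|t|\ge\eps_2$, where $0<\eps_1<\eps_2$. Put $Z=\zeta(D/R)\zeta(x/R)$. By \eqref{eq:b3}, the operator $\la^{-1}Z^*T^cZ$ differs by $O(R^{-1})$ in norm from $\op(a(\cdot/R))$, where $a=\zeta(x)^2\zeta(\xi)^2\wh b_3$. The symbol $a$ tends to zero at infinity with all its derivatives. The semiclassical Weyl law, with Planck constant $R^{-2}$, gives
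\begin{align}\label{eq:outer}
\CV(\eps_2)-o(1)\le2\pi R^{-2}n_+(\la;Z^*T^cZ)\le\CV(\eps_1)+o(1),
\end{align}
where $\CV(\eps)$ is the area of the set $\{|x|>\eps,\ |\xi|>\eps,\ |b_3|>1\}$. Both \eqref{eq:strips} and \eqref{eq:outer} remain true if the first argument of $n_+$ is shifted by $O(\la^2)$.

In the coordinates $x$ and $t=\pm\xi/x$ we find
\begin{align*}
\CV(\eps)=\int_\R\big(|p_1-q_1t|^{2/3}|t|^{-4/3}-\eps^2\max(1,t^{-2})\big)_+dt .
\end{align*}
Let $p_1q_1\ne0$. Apart from a shrinking neighbourhood of $p_1/q_1$, the integrand is positive for $t_0<|t|<t_1$, where $t_0^{-1}=p_1\eps^{-3}+O(1)$ and $t_1=q_1\eps^{-3}+O(1)$. The divergent parts at these ends add up to $4(p_1+q_1)/\eps$. What remains tends to the Hadamard finite part of $\int|p_1-q_1t|^{2/3}|t|^{-4/3}dt$. Splitting the line at $0$ and $p_1/q_1$, we see that it equals $(p_1q_1)^{1/3}\big(2\mathrm B(-\frac13,\frac53)+\mathrm B(-\frac13,-\frac13)\big)$, where $\mathrm B$ is the beta function. Thus
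\begin{align}\label{eq:vol}
\lim_{\eps\to0}\Big(\CV(\eps)-\frac{4(p_1+q_1)}\eps\Big)=-\frac{18\,\Gamma(2/3)^2}{\Gamma(1/3)}(p_1q_1)^{1/3}.
\end{align}
If $p_1q_1=0$, then $\CV(\eps)=4\int_\eps^\infty((p_1+q_1)t^{-2}-\eps)_+dt$, and \eqref{eq:vol} is again true.

\subsection{Upper bound}
Take smooth real functions with $\chi_1^2+\chi_2^2=1$, $\chi_2(t)=0$ for $|t|\le\eps-\eps^3$, and $\chi_2(t)=1$ for $|t|\ge\eps$. The operators
\begin{align*}
M_1=\chi_1(x/R),\qquad M_2=\chi_1(D/R)\chi_2(x/R),\qquad M_3=\chi_2(D/R)\chi_2(x/R)
\end{align*}
are bounded in $\Psi^{0,0}$ uniformly in $R$, and $\sum M_j^*M_j=1$. Hence $T^c-\sum M_j^*T^cM_j=\sum M_j^*[M_j,T^c]$ is bounded in $\Psi^{-2,-2}$, and so is dominated by $CK_0$. Also $K_0\le C\sum M_j^*K_0M_j$, because the $M_j^*$ are uniformly bounded in the norm $\|\Lambda^{-1}X^{-1}\cdot\|$. Therefore $T^c\le\sum M_j^*T^{c'}M_j$ with $c'$ independent of $R$.

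Choose $\eps_1=\eps-3\eps^3$ and $\eps_2=\eps-2\eps^3$. Then $ZM_3=M_3+O(R^{-\infty})$, while $P_\eps M_1=M_1$ and $Q_\eps M_2=M_2$. It follows that
\begin{align*}
n_+(\la+\la^2;T^c)\le n_+(\la;P_\eps T^{c'}P_\eps)+n_+(\la;Q_\eps T^{c'}Q_\eps)+n_+(\la;Z^*T^{c'}Z).
\end{align*}

\subsection{Lower bound}
Now choose $\eps_1=\eps+\eps^3$ and $\eps_2=\eps+2\eps^3$. Let $\mathcal L_1,\mathcal L_2,\mathcal L_3$ be the spectral subspaces of $P_\eps T^cP_\eps$, $Q_\eps T^cQ_\eps$, $Z^*T^cZ$ for the interval $(\la+\la^2,\infty)$. The operators $P_\eps(T^c-\la)Z$, $Q_\eps(T^c-\la)Z$ and $(1-Q_{2\eps})(T^c-\la)Q_\eps$ are $O(R^{-\infty})$. Replacing $e^{ix\xi}$ by its Taylor polynomial of degree $[20\eps^2R^2]$, we see that $P_\eps Q_{2\eps}$ is within $O(R^{-\infty})$ of an operator of rank $O(\eps^2R^2)$. The same is then true of $P_\eps(T^c-\la)Q_\eps$.

Evaluate the form of $T^c-\la$ on $u_1+u_2+Zu_3$, where $u_j\in\mathcal L_j$. After $O(\eps^2R^2)$ linear conditions are imposed on $u_2$, the cross terms are $O(R^{-\infty})\sum\|u_j\|^2$. The diagonal terms add up to at least $\la^2\sum\|u_j\|^2$, since $\|Z\|\le1$. Hence
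\begin{align*}
n_+(\la;T^c)\ge\sum_j\dim\mathcal L_j-O(\eps^2R^2).
\end{align*}
Insert \eqref{eq:strips}--\eqref{eq:vol} into the two bounds, let $\la\to0$, and then let $\eps\to0$. We arrive at
\begin{align*}
n_+(\la;T^c)=\frac J{2\pi^2\la}-\frac{9\,\Gamma(2/3)^2}{\pi\,\Gamma(1/3)}(p_1q_1)^{1/3}\la^{-2/3}+o(\la^{-2/3}),
\end{align*}
which is twice the right-hand side of \eqref{eq:zero}.\qed

\section{Proof of Theorem \ref{thm:poly}}\label{s:poly}

\subsection{The dual symbol of a polygon}
Let $b$ be given by \eqref{eq:dual}. Put $\delta(\tau)=\min_d|\sigma(\tau,d)|$ and $\sw(\tau)=\lu\tau\ru^{-1}\lu\delta(\tau)\ru^{-1}$, so that $\sw(\tau')\lesssim\sw(\tau)\lu\tau'-\tau\ru^2$. When dealing with one direction $d$ we rotate the plane to make it horizontal. This is harmless, since the corresponding metaplectic operator permutes the coherent states up to phases.

\begin{lem}\label{lem:polysymb}
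The following estimates hold, and all derivatives of the error terms obey the same bounds.
\begin{enumerate}
\item $b=O(\sw)$.
\item For $\delta\ge1$ we have $b=\sum_vq_v\se_v+O(\sw/\delta)$, where $v$ runs over the vertices, and $q_v$ is homogeneous of degree $-2$ and smooth for $\delta>0$.
\item Let $d$ be horizontal, and let $b_d=\frac i{2\pi}\int\se_z\phi(z)\,dy$, the integral being taken over the oriented horizontal sides. Then $xb=b_d+O(|x|^{-1})$ for $|x|\ge C\lu\xi\ru$, and $4\pi\xi b_d=H_d+O(|\xi|^{-1})$ for $|\xi|\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $|x|\ge|\xi|$ use Green's formula in the form
\begin{align*}
b=\frac i{2\pi x}\Big(\int_{\partial\Om}\se_z\phi\,dy+\int_\Om\se_z\partial_\eta\phi\,dz\Big),\qquad z=(y,\eta),
\end{align*}
and for $|\xi|\ge|x|$ use its analogue. The last integral is again of the type \eqref{eq:dual}. In the integral over a side of direction $d$, each integration by parts produces endpoint terms and gains a factor $\sigma(\tau,d)^{-1}$. This gives all three statements, with
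\begin{align*}
q_v=\frac{\phi(v)\,\sigma(e,e')}{4\pi\,\sigma(\tau,e)\,\sigma(\tau,e')},
\end{align*}
where $e,e'$ are the tangent vectors of the sides entering and leaving $v$. Differentiating the integrals in $\tau$ only multiplies their amplitudes by polynomials.
\end{proof}

\subsection{Local counting functions}
For a symbol $a$ which is bounded with all its derivatives, and for $s\ge0$, put
\begin{align*}
\nu(s,\tau;a)=\big(\id_{(s,\infty)}(|\op(a)^*|)u_\tau,u_\tau\big)\in[0,1].
\end{align*}
For $s<0$ put $\nu=1$. Let $\nu_\ell(s,\tau;a)$ be the average of $\nu(s,\cdot\,;a)$ over the square of side $\ell\ge1$ centred at $\tau$. Since $BB^*=A^2$ and $\|B^*u_\tau\|\lesssim\sw(\tau)$, the function $n(\la)=n_+(\la;A)+n_-(\la;A)$ satisfies
\begin{align}\label{eq:local}
n(\la)=\frac1{2\pi}\int\nu(\la,\tau;b)\,d\tau,\qquad\nu(\la,\tau;b)\lesssim\min\big(1,\la^{-2}\sw(\tau)^2\big).
\end{align}
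In particular, if one of the directions is horizontal, then
\begin{align}\label{eq:line}
\int\nu(\la,(x,\xi);b)\,dx\lesssim\frac1{\la|\xi|},\qquad1\le|\xi|\le\la^{-1/2}.
\end{align}

Let $h=\sum_{j=0}^rc_j\se_{v_j}$. For $\omega\in\mathbb T^r$ let $h_\omega$ be obtained by replacing $c_j$ with $e^{i\omega_j}c_j$, $j\ge1$. By translation covariance, $\nu(s,\tau;h)=\nu(s,0;h_{\omega(\tau)})$, where $\omega_j(\tau)=2\sigma(\tau,v_j-v_0)$. Let $\mathbb G$ be the closure of the subgroup $\omega(\R^2)$, with normalized Haar measure, and put
\begin{align*}
\bar\nu(s;h)=\int_{\mathbb G}\nu(s,0;h_\omega)\,d\omega .
\end{align*}
This function is non-increasing in $s$, it vanishes for large $s$, and $\int_0^\infty\bar\nu(s;h)\,ds=\SM(h)$.

\begin{lem}\label{lem:local}
Suppose that for all multi-indices $\alpha$ and all $\tau'$,
\begin{align}\label{eq:close}
|\partial^\alpha(a-h)(\tau')|\le C_\alpha\,\rho\,\lu\tau'-\tau\ru^3 .
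\end{align}
Then for $s>0$ and $0<\eps<1$,
\begin{align*}
\bar\nu(s+\eps;h)-E\le\nu_\ell(s,\tau;a)\le\bar\nu(s-\eps;h)+E,\qquad E=C\eps^{-14}\big(\rho\ell^3+\Delta(\ell)\big).
\end{align*}
Here $C$ depends only on $h$ and the $C_\alpha$. The function $\Delta$ depends only on $\{v_j\}$ and tends to zero as $\ell\to\infty$. If $\{v_j\}$ is Diophantine, then $\Delta(\ell)\lesssim\ell^{-c_0}$ with some $c_0>0$.
\end{lem}

\begin{proof}
We may assume that $\rho\ell^3\le1$. Put $T=\op(a)\op(a)^*$ and $T_\omega=\op(h_\omega)\op(h_\omega)^*$. Fix a smooth monotone $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $s'\ge0$ let $F(t)=\chi(\eps^{-2}(t-s'^2))$. This function lies between the indicators of $((s'+\eps)^2,\infty)$ and $(s'^2,\infty)$. So it suffices to compare the average of $(F(T)u_{\tau'},u_{\tau'})$ over the square with the Haar integral of $\Phi(\omega)=(F(T_\omega)u_0,u_0)$.

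Translate a point $\tau'$ of the square to the origin. Then \eqref{eq:close} holds with $\tau=0$ and with $C\rho\ell^3$ in place of $\rho$. By the calculus,
\begin{align*}
\|(T-T_0)u\|\lesssim\rho\ell^3\sum_{j+k\le6}\|x^jD^ku\| .
\end{align*}
All iterated commutators of $T_0$ with $x$ and $D$ are bounded, so by induction $\|x^jD^ke^{itT_0}u_0\|\lesssim\lu t\ru^{j+k}$. Duhamel's formula gives $\|(e^{itT}-e^{itT_0})u_0\|\lesssim\rho\ell^3|t|\lu t\ru^6$. Writing $F'(y)=\int e^{ity}G(t)\,dt$, we have
\begin{align}\label{eq:fourier}
F(T)-F(T_0)=\int G(t)\,\frac{e^{itT}-e^{itT_0}}{it}\,dt,\qquad\int|G(t)|\lu t\ru^jdt\lesssim\eps^{-2-2j}.
\end{align}
Thus replacing $T$ by $T_0$ costs $O(\eps^{-14}\rho\ell^3)$.

It remains to average $\Phi(\omega(\tau'))$. By the analogue of \eqref{eq:fourier} for two operators $T_\omega$, the function $\Phi$ has Lipschitz constant $O(\eps^{-2})$ on $\mathbb T^r$. Its Fej\'er mean of degree $M$ approximates it to within $O(\eps^{-2}M^{-1/2})$ and has coefficients of modulus at most $1$. Furthermore, $e^{in\cdot\omega(\tau')}=\se_\gamma(\tau')$ with $\gamma=\sum n_j(v_j-v_0)$. If $\gamma=0$, this character is trivial on $\mathbb G$. Otherwise its Haar integral is zero, and its average over the square is $O((\ell|\gamma|)^{-1})$. We can therefore take
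\begin{align*}
\Delta(\ell)=\inf_M\Big(M^{-1/2}+\ell^{-1}\sum_{|n|_\infty\le M,\ \gamma\ne0}|\gamma|^{-1}\Big),
\end{align*}
which has the stated properties.
\end{proof}

The symbol $b_d$ has the form $\sum c_j(\xi)e^{2ix\eta_j}$, and a horizontal translation changes only the phases of its summands. So the same proof applies to $h=b_d$ if one averages over horizontal segments of length $\ell$ at a fixed height $\xi$. The function $\bar\nu$ then depends on $\xi$.

\subsection{The sum of the counting functions}
Fix a small $\vartheta$ and a large $Y$, and put $r=\vartheta\la^{-1/2}$. We split the integral in \eqref{eq:local} into the exterior $\{\delta>r\}$ and the strips $\{|\sigma(\tau,d)|\le r\}$. The strips overlap in a set of area $O(\vartheta^2/\la)$. Each strip is split further into its core $\{|\xi|\le Y\}$ and the rest.

In each region we apply Lemma \ref{lem:local} to $a=\kappa b$, with a number $\kappa$ such that $|\kappa|\sw(\tau)\lesssim1$, and use the identity $\nu(\la,\cdot\,;b)=\nu(|\kappa|\la,\cdot\,;\kappa b)$. For $|\tau'-\tau|$ less than a small multiple of $\rho^{-1}$, condition \eqref{eq:close} follows from parts (2) and (3) of Lemma \ref{lem:polysymb}. For the other $\tau'$ it follows from part (1), since then $|\kappa|\sw(\tau')\lesssim\lu\tau'-\tau\ru^2\lesssim\rho\lu\tau'-\tau\ru^3$.

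\emph{The exterior.} Take $\ell=\log\la^{-1}$. By \eqref{eq:line}, replacing $\nu$ by $\nu_\ell$ changes the integral by $o(\la^{-1})$. For $\tau=\la^{-1/2}\tau_0$ with $\tau_0$ fixed, take $\kappa=\la^{-1}$, $\rho=\la^{1/2}$ and $h=\sum q_v(\tau_0)\se_v$. Then $\nu_\ell(\la,\tau;b)\to\bar\nu(1;h)$, provided that $\bar\nu(\cdot\,;h)$ is continuous at $1$. By homogeneity this excludes only countably many $\tau_0$ on each ray. By \eqref{eq:local} and dominated convergence, $\la\int_{\delta>r}\nu\,d\tau$ has a finite limit $I_0(\vartheta)$.

\emph{The core.} Averaging over horizontal segments of length $\ell=\log\la^{-1}$ does not change the integral. For $\tau=(x_0/\la,\xi)$, $x_0\neq0$, take $\kappa=x_0/\la$, $\rho=\la$ and $h=b_d$. As above, for each $\xi$ the averages converge for almost all $x_0$, and they are dominated by $C\lu x_0\ru^{-2}$. So $\la\int_{|\xi|\le Y}\nu\,d\tau$ has a finite limit $I_d(Y)$.

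\emph{The rest of the strip.} Only here do we need the Diophantine condition. Cut $\{Y<|\xi|\le r\}$ into blocks $\{Z<|\xi|\le Z'\}$ with $2\le Z'/Z\le4$. For a given block put
\begin{align*}
\zeta=Z^{-1}+\la Z^2,\qquad\ell=\zeta^{-1/6},\qquad\eps=\zeta^{c},\qquad s=4\pi\la|x\xi|,
\end{align*}
with a small fixed $c>0$. All constants in this paragraph are independent of $Z$, $Y$ and $\vartheta$. By \eqref{eq:line}, replacing $\nu$ by $\nu_\ell$ costs $O(\ell/(\la Z))=O(\eps/\la)$. By \eqref{eq:local}, the points with $s\notin[\eps,\eps^{-1}]$ contribute $O(\eps/\la)$. At the other points take
\begin{align*}
\kappa=4\pi x\xi,\qquad h=H_d,\qquad\rho=|\xi|^{-1}+|\xi/x|\lesssim\zeta/\eps .
\end{align*}
Then $E\lesssim\eps^{-14}(\eps^{-1}\zeta^{1/2}+\zeta^{c_0/6})\lesssim\eps^2$ if $c$ is small enough. In each of the four quadrants $dx\,d\xi=(4\pi\la|\xi|)^{-1}ds\,d\xi$. Hence the integral over the block is
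\begin{align*}
\frac1{\pi\la}\Big(\SM(H_d)\log\frac{Z'}Z+O(\eps)\Big).
\end{align*}
The sum of the numbers $\eps$ over all blocks is $O(Y^{-c}+\vartheta^{2c})$.

Collecting the three contributions, we obtain
\begin{align*}
2\pi\Big(\la n(\la)-2a_0\log\frac1\la\Big)=I_0(\vartheta)+\sum_dI_d(Y)+8\pi a_0\log\frac\vartheta Y+O(Y^{-c}+\vartheta^{2c})+o(1).
\end{align*}
The left-hand side does not depend on $Y$ or $\vartheta$. Its upper and lower limits as $\la\to0$ are finite and differ by $O(Y^{-c}+\vartheta^{2c})$, so they coincide. Denoting the limit by $4\pi a_1$, we get \eqref{eq:poly} for $n(\la)/2$.

\subsection{Separating the signs}
Here the argument of \cite[Sect.~7.3]{DS} is sufficient, once the plane is rotated so that no side is vertical. Let $\id_\pm$ be the indicators of the two half-lines and let $V=\id_+-\id_-$. The kernel of $A$ vanishes for large $|x+y|$, so for a suitable $\chi\in C_0^\infty(\R)$,
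\begin{align*}
A+VAV=2\sum_\pm\id_\pm\,\chi BU\,\id_\pm .
\end{align*}
Now $\sw\lesssim\lu x\ru^2\lu\xi\ru^{-2}$. Thus $\chi B$ maps $L^2$ boundedly into $H^2$ of a bounded interval, and its singular values are $O(k^{-2})$. By the Ky Fan inequality,
\begin{align*}
n_\pm(\la+\la^{3/2};A)\le n_\mp(\la;A)+O(\la^{-3/4}).
\end{align*}
Together with the formula for $n(\la)$, this proves the first part of the theorem.

\subsection{A polygon without a second term}
For $t\in[2,3]$ let $\Om_t$ be the hexagon with consecutive vertices
\begin{align*}
(0,0),\quad(1,0),\quad(3/2,1),\quad(t,0),\quad(t+1,0),\quad(0,9),
\end{align*}
and let $\phi=1$ on all the $\Om_t$. The only parallel sides are the two horizontal ones. Each of the other four directions has $\SM(H_d)=4/\pi$. The horizontal sides are collinear, and for them $|H_d|=4|\sin\xi\,\cos t\xi|$. From the Fourier series
\begin{align*}
|\sin u|=\frac2\pi\sum_{j\in\Z}\frac{e^{2iju}}{1-4j^2}
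\end{align*}
we see that $\SM(H_d)=16/\pi^2$ for irrational $t$, whereas
\begin{align*}
\SM(H_d)=\frac{16}{\pi^2}\sum_{j\in\Z}\frac1{(1-4p^2j^2)(1-4q^2j^2)}>\frac{16}{\pi^2}
\end{align*}
if $t=p/q$ in lowest terms with $q$ even. The first part of the theorem applies to rational numbers and to quadratic irrationals $t$. Consequently, the functions $\alpha_k(t)=k\la_k^{(+)}/\log k$ converge to one and the same constant on a dense subset of $[2,3]$, and to larger numbers on another dense subset.

The operator $A$ depends continuously on $t$ in the Hilbert--Schmidt norm, so each $\alpha_k$ is continuous. It follows that the $\alpha_k$ do not converge uniformly on any interval. Therefore the closed sets
\begin{align*}
\big\{t:\ |\alpha_k(t)-\alpha_l(t)|\le M\eps_k\ \text{ for all }\ l\ge k\ge2\big\},\qquad M=1,2,\dots,
\end{align*}
have empty interior. By Baire's theorem some $t$ belongs to none of them, and for this $t$ the relation $\alpha_k(t)=a+O(\eps_k)$ fails for every $a$. Finally, a formula of the form \eqref{eq:poly}, with any coefficients $a_0,a_1$, would imply $\alpha_k=a_0+O((\log k)^{-1/2})$. This completes the proof of Theorem \ref{thm:poly}.\qed

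\end{document}
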